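# An Eyring–Kramers law for heavy-tailed mean-field spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Glauber dynamics for mean-field spin glasses whose couplings have a power-law tail of index $\alpha\in(0,2)\cup(2,4)$. This includes the Lévy spin glass, and Sherrington–Kirkpatrick models with infinite fourth moment. At every sufficiently high fixed temperature, we prove that the spectral gap is $(2+o(1))\exp(-2\beta\max|J_{xy}|)$. We also determine the mixing time to first order, and the limiting motion between wells on each of the longest timescales. The main step is a Poincaré inequality, uniform in the external field, for random interactions with unbounded entries, unbounded operator norm and divergent row sums. It also gives a polynomial-time sampler for the high-temperature Lévy spin glass.

## 1. Introduction

The high-temperature dynamics of mean-field spin glasses with light-tailed disorder is now well understood. For the Sherrington–Kirkpatrick (SK) model, the spectral criteria of [BB, EKZ] give a spectral gap of order one when $\beta<1/4$. For Gaussian couplings this range was enlarged in [AKV, W], and the preprint [O] treats all $\beta<1$. By the Bai–Yin theorem [BY], the spectral criteria apply whenever the couplings have a finite fourth moment. For heavier tails the operator norm of the coupling matrix diverges, and they give no information.

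The best-known heavy-tailed model is the Lévy spin glass of Cizeau and Bouchaud [CB], whose couplings have tail index $\alpha<2$. When $\alpha\in(1,2)$ its free energy is extensive [JL], and a spin glass transition is predicted [CB, JHE]. Its high-temperature equilibrium behavior was determined by Chen, Kim and Sen [CKS].

The dynamics has been analyzed for $\alpha<1$ by Gheissari and Grant [GG]. They showed, at every temperature, that the mixing time is $\exp((2\beta+o(1))\max|J_{xy}|)$, and that the motion between the wells created by the largest bonds is asymptotically Markovian. In that regime the largest bond, of order $N^{1/\alpha}$, is much larger than the number of spins $N$, so errors of order $N$ in the exponent are harmless.

For $\alpha>1$ the largest bond is $o(N)$. It can govern the dynamics only if the rest of the system has no extensive bottleneck. The usual high-temperature arguments do not show this at any fixed $\beta>0$. The row sums $\sum_y|J_{xy}|$ diverge, which rules out Dobrushin's condition and domination by subcritical percolation. For $\alpha<2$, moreover, a positive fraction of the spins carry a bond exceeding any given constant. To our knowledge, no bound of the form $e^{o(N)}$ on the mixing time was known for any $\alpha\in(1,2)$ and $\beta>0$.

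In this paper we determine the high-temperature spectral gap and mixing time, including their prefactors, for all $\alpha\in(0,2)\cup(2,4)$.

### 1.1. The spectral gap and the motion between wells

Let $\xi$ be a symmetric random variable with $t^\alpha\,\mathbb P(|\xi|>t)\to1$ as $t\to\infty$. Let $(\xi_{xy})_{x<y}$ be i.i.d. copies, and set
$$J_{xy}=J_{yx}=N^{-1/(\alpha\wedge2)}\xi_{xy},\qquad \pi(\sigma)\propto\exp\Big(\beta\sum_{x<y}J_{xy}\sigma_x\sigma_y\Big),\qquad\sigma\in\{\pm1\}^N .$$
Let $e_1,e_2,\dots$ be the edges in decreasing order of $|J_e|$, and put $J_{(k)}=|J_{e_k}|$. The largest bonds have size
$$b_N=N^{2/\alpha-1/(\alpha\wedge2)} .$$
Indeed, $(J_{(k)}/b_N)_k$ converges in law to the ordered points of a Poisson process that gives $(x,\infty)$ mean $x^{-\alpha}/2$.

The Glauber dynamics $X(t)$ resamples each spin at rate one from its conditional law. We write $\mathsf{gap}$ for its spectral gap and $t_{\mathsf{mix}}(\varepsilon)$ for its worst-case total-variation mixing time.

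**Theorem 1.1.** *Let $\alpha\in(0,2)\cup(2,4)$. There is $\beta_0>0$, depending only on the law of $\xi$, such that for every $\beta\in(0,\beta_0)$ and $\varepsilon\in(0,1/2)$,*
$$e^{2\beta J_{(1)}}\,\mathsf{gap}\longrightarrow2,\qquad e^{-2\beta J_{(1)}}\,t_{\mathsf{mix}}(\varepsilon)\longrightarrow\frac12\log\frac1{2\varepsilon}$$
*in probability. For $\alpha\in(2,4)$ one may take $\beta_0=\big(4\lfloor\frac{\alpha}{\alpha-2}\rfloor\sqrt{\mathbb E\xi^2}\big)^{-1}$.*

In particular there is no cutoff, and $\mathbb P(\log t_{\mathsf{mix}}(\varepsilon)\le2\beta b_Nx)\to\exp(-x^{-\alpha}/2)$ for $x>0$. The gap is asymptotically that of two isolated spins joined by the largest bond, even though these spins feel fields of order one from the rest of the system.

The same picture holds for each of the next largest bonds. Fix $k\ge1$, and let $\mu$ be $\pi$ conditioned on arbitrary values $\zeta$ of the spins at the endpoints of $e_1,\dots,e_{k-1}$. Write $e_k=uv$. As in [GG], the *wells* are the two sets on which $J_{uv}\sigma_u\sigma_v>0$ and $\sigma_u=\pm1$. Let $\mu_\pm$ be $\mu$ conditioned on them.

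**Theorem 1.2.** *Let $\beta\in(0,\beta_0)$, fix $k\ge 1$, and let $X$ be the Glauber dynamics for $\mu$. Uniformly in $\zeta$, the following hold in probability.*

1. *The conclusions of Theorem 1.1 hold with $J_{(k)}$ in place of $J_{(1)}$.*
2. *Fix $0<t_1<\dots<t_n$. Uniformly in $X(0)$, the law of $(X(t_ie^{2\beta J_{(k)}}))_{i\le n}$ is within $o(1)$ in total variation of the following law. Run a chain $Y$ on $\{\pm\}$ that changes sign at rate one, from an initial law determined by $X(0)$ and the disorder. Given $Y$, draw independent samples from $\mu_{Y(t_1)},\dots,\mu_{Y(t_n)}$.*

Theorem 1.1 is the case $k=1$ of item (1).

### 1.2. Relaxation within wells, and sampling

For a symmetric matrix $A$ with zero diagonal, a set $U\subset[N]$ and a field $h\in\mathbb R^U$, let
$$\mu_{U,h}(\sigma)\propto\exp\Big(\sum_{\{x,y\}\subset U}A_{xy}\sigma_x\sigma_y+h\cdot\sigma\Big),\qquad\sigma\in\{\pm1\}^U .$$
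When $A=\beta J$, this family contains every measure obtained from $\pi$ by freezing spins.

**Theorem 1.3.** *Let $A=\beta J$ with $\beta\in(0,\beta_0)$, and let $\eta=1/30$. There is a constant $C$ such that with probability $1-o(1)$, for all $U$ and $h$,*
$$\mathsf{gap}(\mu_{U,h})^{-1}\le C\exp\Big(2\beta\max_{e\subset U}|J_e|+2\beta N^{-\eta}b_N\Big),\qquad\|\mathrm{Cov}(\mu_{U,h})\|\le CN^{\eta}.$$

For $\alpha<2$, the proof rests on a decomposition that needs no assumption on the large values of the couplings.

**Theorem 1.4.** *For every $q\in(0,2)$ there is $\delta>0$ with the following property. Let $(A_{xy})_{x<y}$ be i.i.d. symmetric random variables, with a law that may depend on $N$, such that*
$$\mathbb P(|A_{12}|>t)\le\frac{\delta\,t^{-q}}N\qquad\text{for all }t\in(0,1].\tag{1.1}$$
*Then with probability $1-o(1)$ there is a graph $S$ on $[N]$, whose components have at most one cycle and at most $N^{1/15}$ vertices, such that for all $U$, $h$ and $f$,*
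$$\mathrm{Var}_{\mu_{U,h}}(f)\le2\sum_{\mathcal C\text{ component of }S}\mu_{U,h}\big[\mathrm{Var}(f\mid\sigma_{U\setminus\mathcal C})\big].$$
*Moreover, $\mu_{U,h}$ can be sampled to total-variation error $\varepsilon$ with $\mathrm{poly}(N,\log(1/\varepsilon))$ real-arithmetic operations.*

The closest results to Theorem 1.4 concern diluted spin glasses on $G(N,d/N)$. Liu, Mohanty, Rajaraman and Wu [LMRW] treat $\pm\beta$ couplings with $\beta\le c/\sqrt d$. Efthymiou and Zampetakis [EZ] improve the constant and allow sub-Gaussian couplings. In those models the average degree is bounded. Under (1.1) the graph may be complete, with couplings spread over an unbounded number of scales and no moment bound.

**Remark 1.5.** Our $\beta_0$ is not claimed to be sharp. We do not determine whether Theorem 1.1 persists up to the critical temperature identified in [CKS]. We also do not treat the boundary indices $\alpha=2$ and $\alpha=4$.

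### 1.3. Proof ideas

We split the interaction into a sparse part, carried by a graph $S$, and a remainder $W$. If $W$ is small relative to the covariance of the model on $S$, it can be removed by the Gaussian decomposition and log-concavity argument of Bauerschmidt and Bodineau [BB]. The division into a near-forest and a bulk, and the use of volume growth to locate the near-forest, come from [LMRW].

The difficulty for $\alpha<2$ is that no fixed threshold separates strong bonds from weak ones. A large cluster of strong bonds has a large susceptibility, so $S$ must absorb many weak bonds around it. These may lead to further clusters. We therefore give each bond a length of about $\log_2(1/|A_e|)$, and let the threshold vary from site to site according to the volume growth in this metric. A single first-moment bound, summed over all subtrees of the complete graph, shows that the resulting graph has small components.

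Outside $S$, the bonds of size $2^{-k}$ have degrees only slightly above $2^{qk}$. By their random signs, they form a matrix of norm about $2^{-k(1-q/2)}$. This decay pays for the susceptibilities of the sites they touch. The estimates on the couplings are in Section 2, and Theorems 1.3 and 1.4 are proved in Section 3.

In Section 4, Theorem 1.3 separates the first nonzero eigenvalue from the rest of the spectrum. The eigenvalue is then computed from the approximate eigenfunction $(\sigma_u\pm\sigma_v)/2$.

## 2. Multiscale estimates on the coupling matrix

Throughout, $N$ is large, "w.h.p." means with probability $1-o(1)$, $\lg=\log_2$ and $\eta=1/30$. In this section $A$ satisfies (1.1). Set
$$a=\frac{2-q}4,\qquad s=q+a=2-3a,\qquad L=\frac8a .$$
A parameter $\theta\in(0,1]$ will be chosen in Section 3, depending only on $q$. The constant $\delta$ is chosen after $\theta$.

Define the *length* of an edge by
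$$\ell(e)=\min\{k\in\mathbb Z_{\ge0}:|A_e|>\theta2^{-k-1}\},$$
with $\ell(e)=\infty$ if $A_e=0$. If $\ell(e)\ge1$ then $|A_e|\le\theta2^{-\ell(e)}$. In all cases,
$$\tanh|A_e|\le2^{-\ell(e)}.\tag{2.1}$$
Put $\delta_1=\delta(2/\theta)^q/(1-2^{-a})$. By (1.1),
$$\mathbb P(\ell(e)=k)\le\frac{\delta_12^{qk}}N,\qquad\mathbb E\,2^{-s\ell(e)}\le\frac{\delta_1}N.\tag{2.2}$$
We can make $\delta_1\le 1$ as small as we wish by decreasing $\delta$.

Let $\ell(\Gamma)$ be the total length of a subgraph $\Gamma$. Let $d$ be the shortest-path pseudometric, and $B(v,r)=\{y:d(v,y)\le r\}$.

### 2.1. Neighborhoods of connected sets

**Lemma 2.1.** *Let $\kappa\in(0,1)$. If $\delta_1$ is small enough in terms of $\kappa$, then w.h.p. the following hold.*

1. *Every connected subgraph $\Gamma$, possibly a single vertex, satisfies*
$$\sum_y2^{-s\,d(y,\Gamma)}\le\kappa\,(\ell(\Gamma)+\lg N).$$
2. *Every connected subgraph with more edges than vertices has length at least $\frac14\lg N$.*

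*Proof.* Let $\Lambda=2^{2/\kappa}-1$ and
$$Z=\sum_H(1+\Lambda)^{|V(H)|}2^{-s\ell(H)},$$
where $H$ ranges over the subtrees of the complete graph. There are $\binom Nn n^{n-2}\le(eN)^n$ subtrees with $n$ vertices. By (2.2),
$$\mathbb EZ\le\sum_{n\ge1}\big(e(1+\Lambda)N\big)^n(\delta_1/N)^{n-1}=O(N).$$
Hence $1+Z\le N^2$ w.h.p.

For each nonempty $Y\subset[N]$, choose a shortest tree $H_Y$ containing $Y$. Grouping the sets $Y$ by their trees gives $\sum_Y\Lambda^{|Y|}2^{-s\ell(H_Y)}\le Z$. For any connected $\Gamma$ we also have $\ell(H_Y)\le\ell(\Gamma)+\sum_{y\in Y}d(y,\Gamma)$. Therefore
$$\prod_y\big(1+\Lambda2^{-s\,d(y,\Gamma)}\big)\le2^{s\ell(\Gamma)}N^2.$$
Now use $1+\Lambda x\ge(1+\Lambda)^x$ for $x\in[0,1]$, take logarithms, and recall that $s<2$. This proves (1).

For (2), let $Z'$ be the sum of $2^{-s\ell(H)}$ over subgraphs $H$ consisting of a tree and two further edges between its vertices. Then
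$$\mathbb EZ'\le\sum_nn^4(eN)^n(\delta_1/N)^{n+1}=O(1/N).$$
So $Z'\le N^{-1/2}$ w.h.p., and each such $H$ has length at least $\frac14\lg N$. Every subgraph in (2) contains such an $H$. ∎

### 2.2. The sparse part

**Definition 2.2.** Let $\rho(v)$ be the least integer $r\ge0$ such that
$$|B(v,R)|\le2^{(2-2a)R}\qquad\text{for all integers }R\ge r.$$
Set
$$\psi(y)=\max_v\big(L\rho(v)-d(v,y)\big),\qquad S=\big\{xy:\ell(xy)\le\max(\psi(x),\psi(y))\big\}.$$

Note that $\psi(y)\ge L\rho(y)\ge0$, so $S$ contains every edge of length zero.

**Proposition 2.3.** *If $\delta_1$ is small enough in terms of $q$, then w.h.p. $\max_y\psi(y)\le\eta\lg N$, and every component of $S$ has $d$-diameter at most $\eta\lg N$, at most $N^{2\eta}$ vertices, and at most one cycle.*

*Proof.* We work on the event of Lemma 2.1 with $\kappa=a\eta/(8(L+2))$.

*A covering by balls.* List the vertices with $\rho\ge1$ in decreasing order of $\rho$. Declare $v$ a *center* if $B(v,\rho(v)-1)$ is disjoint from the corresponding balls of the earlier centers. For every $v$ with $\rho(v)\ge1$, there is then a center $z$ with $\rho(z)\ge\rho(v)$ and $d(v,z)\le2\rho(z)$. Put $B^+(z)=B(z,(L+2)\rho(z))$.

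Each edge $xy\in S$ has both endpoints in a single $B^+(z)$. To see this, suppose that $\ell(xy)\le\psi(x)$. Then $\psi(x)>0$: this is clear if $\ell(xy)\ge1$, while $\ell(xy)=0$ forces $\rho(x)\ge1$. So a vertex $v$ attaining $\psi(x)$ has $\rho(v)\ge1$ and $d(v,x)+\ell(xy)\le L\rho(v)$. The center associated with $v$ has the required property.

*Chains of balls are short.* Let $z_1,\dots,z_m$ be distinct centers such that consecutive balls $B^+(z_i)$ intersect, and let $R=\sum_i\rho(z_i)$. Joining consecutive centers by shortest paths gives a connected graph $\Gamma$ with $\ell(\Gamma)\le2(L+2)R$.

The balls $B(z_i,\rho(z_i)-1)$ are disjoint. By the minimality of $\rho(z_i)$, the $i$th has more than $2^{(2-2a)(\rho(z_i)-1)}$ vertices. It therefore contributes at least $2^{a(\rho(z_i)-1)}\ge a\rho(z_i)/2$ to the sum in Lemma 2.1(1). Thus
$$\frac{aR}2\le\kappa\big(2(L+2)R+\lg N\big),\qquad\text{and so}\qquad2(L+2)R\le\eta\lg N.\tag{2.3}$$
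The case $m=1$ bounds $\max\rho$, and hence $\psi$. It follows that every edge of $S$ has length at most $\eta\lg N$. Two distinct vertices of one component of $S$ lie in the first and last balls of some chain as above. So (2.3) also gives the diameter bound.

*Size and cycles.* Let $v$ lie in a component $\mathcal C$. Lemma 2.1(1) with $\Gamma=\{v\}$ gives $|\mathcal C|\le N^{s\eta}\lg N\le N^{2\eta}$.

Suppose that $\mathcal C$ has more edges than vertices. Then two of its edges lie outside a fixed shortest-path tree for $d$ rooted at $v$. Take these two edges, together with the tree paths from $v$ to their endpoints. The resulting graph is connected, has more edges than vertices, and has length at most $6\eta\lg N<\frac14\lg N$. This contradicts Lemma 2.1(2). ∎

### 2.3. The norm of the remainder

We need the following form of the Kahn–Szemerédi bound [FKS, FO]. Its proof is in Appendix A.

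**Lemma 2.4.** *Let $D\ge1$. Let $G$ be a symmetric $N\times N$ matrix with zero diagonal. Suppose that its entries above the diagonal are independent, symmetrically distributed, bounded by $1$ in absolute value, and nonzero with probability at most $D/N$. Then with probability $1-O(1/N)$, every principal submatrix with at most $D$ nonzero entries in each row has norm at most $C\sqrt D\log^2(2D)$. The constants are absolute.*

Write $A=A^S+W$, where $A^S$ keeps the entries indexed by $S$. Let $\Psi$ be the diagonal matrix with entries $2^{a\psi(y)/2}$.

**Proposition 2.5.** *W.h.p., $\|\Psi^{1/2}W\Psi^{1/2}\|\le C_1\theta$, where $C_1$ depends only on $q$.*

*Proof.* Write $W=\sum_{k\ge1}W_k$ according to edge length. Then $W_k$ is the principal submatrix of $(A_e\mathbf 1\{\ell(e)=k\})_e$ on the set $U_k=\{y:\psi(y)<k\}$, extended by zero.

If $y\in U_k$ then $\rho(y)<k$. So row $y$ has at most $D_k=2^{(2-2a)k}$ nonzero entries. By (2.2), an edge has length $k$ with probability at most $D_k/N$. Applying Lemma 2.4 for each of the $O(\log N)$ values of $k$ with $D_k<N^2$, we find that w.h.p.
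$$\|W_k\|\le C\theta2^{-k}\sqrt{D_k}\,k^2=C\theta k^22^{-ak}.$$
When $D_k\ge N^2$, the same bound follows from $\|W_k\|\le\theta2^{-k}N$. The entries of $\Psi$ on $U_k$ are at most $2^{ak/2}$. Hence $\|\Psi^{1/2}W\Psi^{1/2}\|\le C\theta\sum_kk^22^{-ak/2}$. ∎

## 3. Bounding the relaxation time within a well

Given a decomposition $A=A^S+W$, let $\nu_{U,h}$ be defined like $\mu_{U,h}$, with $A^S$ in place of $A$. It is a product measure over the components of $S$.

### 3.1. Covariance of the sparse part

**Lemma 3.1.** *Let $S$ be as in Definition 2.2, and suppose that each of its components has at most one cycle. Then for all $U$, $h$ and $x\in\mathbb R^U$,*
$$\mathrm{Var}_{\nu_{U,h}}(x\cdot\sigma)\le C_2\sum_{y\in U}2^{a\psi(y)/2}x_y^2,$$
*where $C_2$ depends only on $q$.*

*Proof.* Let $I(v)=\sum_y2^{-(2-a)d(v,y)}\ge1$. By the definition of $\rho$,
$$I(v)\le\sum_{r\ge0}2^{-(2-a)r}\,|B(v,r+\rho(v))|\le C4^{\rho(v)}.$$
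Since $L\rho(v)\le\psi(y)+d(v,y)$ and $4/L=a/2$, this gives
$$I(v)^2\le C\,2^{a(\psi(y)+d(v,y))/2}\qquad\text{for all }v,y.\tag{3.1}$$

By independence, it suffices to treat one component of the graph induced by $S$ on $U$. Choose a vertex $z$ in it, lying on the cycle if there is one. Deleting $z$ leaves a forest, each tree of which is joined to $z$ by at most two edges. Root these trees.

Write $v\preceq y$ if $v=z$, or $v=y$, or $v$ is an ancestor of $y$. For $v\ne z$, let $r(v,y)$ be the length of the tree path from $v$ to $y$. Set $r(z,y)=d(z,y)$. In all cases $r(v,y)\ge d(v,y)$.

Reveal $\sigma_z$ first and then the other spins, parents before children. We claim that, given the earlier spins, changing $\sigma_v$ changes the conditional mean of $\sigma_y$ by at most
$$4\cdot2^{-r(v,y)}\,\mathbf 1\{v\preceq y\}.\tag{3.2}$$

Suppose first that $v\neq z$. Given the earlier spins, the subtree of $v$ is independent of the other unrevealed spins. Along a path in this subtree the spins form a Markov chain. The conditional mean of a child, given its parent's spin $\sigma'$, has the form $\tanh(A_e\sigma'+b)$. This is an affine function of $\sigma'\in\{\pm1\}$ with slope at most $\tanh|A_e|$ in absolute value. By (2.1), the change is at most $2\cdot2^{-r(v,y)}$.

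If $v=z$, the fields at no more than two vertices of the tree containing $y$ are changed. Change them one at a time. Each change moves the mean of $\sigma_y$ by at most $2\prod_e\tanh|A_e|$, where the product is along the corresponding path from $z$ to $y$. This proves (3.2).

Summing the variances of the martingale increments, and then using Cauchy–Schwarz, we get
$$\mathrm{Var}(x\cdot\sigma)\le4\sum_v\Big(\sum_{y\succeq v}2^{-r(v,y)}|x_y|\Big)^2\le4\sum_yx_y^2\sum_{v\preceq y}I(v)\,2^{-a\,r(v,y)}.$$
Fix $y$ and $r$. The vertices $v\preceq y$ with $v\ne z$ and $r(v,y)=r$ are at distance zero from one another. Their number is therefore at most $I(v)$ for any one of them. By (3.1), the sum of $I(v)$ over these vertices is at most $C2^{a(\psi(y)+r)/2}$. The same bound holds for $I(z)$ when $r=r(z,y)$. Multiplying by $2^{-ar}$ and summing over $r$ completes the proof. ∎

### 3.2. Removing the remainder

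The next lemma is the argument of [BB], with a diagonal weight and a reference measure that need not be a product over sites. All matrices in it are restricted to $U$.

**Lemma 3.2.** *Let $Q$ be a positive diagonal matrix such that $\mathrm{Cov}(\nu_{U,h})\preceq Q$ for every $h$. Suppose that $\|Q^{1/2}WQ^{1/2}\|\le w<1/2$, and let $M=W+wQ^{-1}$. Then $M\succeq0$.*

*Draw $\sigma\sim\mu_{U,h}$ and then $g\sim\mathcal N(M^{1/2}\sigma,\mathrm{Id})$. The law of $\sigma$ given $g$ is $\nu_{U,h+M^{1/2}g}$, and for every $f=f(\sigma)$,*
$$\mathrm{Var}_{\mu_{U,h}}(f)\le\frac1{1-2w}\,\mathbb E\,\mathrm{Var}(f\mid g).\tag{3.3}$$

*Proof.* The norm bound gives $0\preceq M\preceq2wQ^{-1}$. A diagonal matrix contributes only a constant to the Hamiltonian. So the joint density of $(\sigma,g)$ is proportional to
$$\exp\Big(\tfrac12\sigma^{\mathsf T}A^S\sigma+h\cdot\sigma+g\cdot M^{1/2}\sigma-\tfrac12|g|^2\Big).$$
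This identifies the conditional law of $\sigma$. Moreover,
$$\mathrm{Cov}(M^{1/2}\sigma\mid g)\preceq M^{1/2}QM^{1/2}\preceq2w\,\mathrm{Id}.$$

The negative logarithm of the density of $g$ has Hessian $\mathrm{Id}-\mathrm{Cov}(M^{1/2}\sigma\mid g)\succeq(1-2w)\mathrm{Id}$. By the Brascamp–Lieb inequality [BL], $\mathrm{Var}(\Phi(g))\le(1-2w)^{-1}\mathbb E|\nabla\Phi|^2$ for smooth $\Phi$.

Take $\Phi(g)=\mathbb E[f\mid g]$. Then $\nabla\Phi=\mathrm{Cov}(f,M^{1/2}\sigma\mid g)$, so $|\nabla\Phi|^2\le2w\,\mathrm{Var}(f\mid g)$. The law of total variance now gives (3.3). ∎

*Proof of Theorem 1.4.* Choose $\theta$ with $C_1C_2\theta\le1/4$. Then choose $\delta$ so that Proposition 2.3 applies. By Proposition 2.5 and Lemma 3.1, w.h.p. Lemma 3.2 applies to every $U$, with $Q=C_2\Psi$ and $w=1/4$. Given $g$, the components of $S$ are independent. By the Efron–Stein inequality,
$$\mathbb E\,\mathrm{Var}(f\mid g)\le\sum_{\mathcal C}\mathbb E\,\mathrm{Var}(f\mid g,\sigma_{U\setminus\mathcal C})\le\sum_{\mathcal C}\mathbb E\,\mathrm{Var}(f\mid\sigma_{U\setminus\mathcal C}).$$
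Together with (3.3), this proves the variance bound.

To sample, alternately draw $g$ given $\sigma$ and $\sigma$ given $g$. The resulting chain on spins is reversible and positive semidefinite, with Dirichlet form $\mathbb E\,\mathrm{Var}(f\mid g)$. Its gap is thus at least $1/2$. Start it from $\nu_{U,h}$. The density of this measure with respect to $\mu_{U,h}$ is at most $e^{N^2}$, because $|W_e|\le1$. Hence $O(N^2+\log(1/\varepsilon))$ steps suffice.

The graph $S$ is computed from shortest paths. Each measure $\nu_{U,h'}$ is sampled exactly by the tree recursion, after splitting on the value of one spin in each component. ∎

### 3.3. Proof of Theorem 1.3

Let $A=\beta J$. Call an edge *giant* if $|J_e|>N^{-3\eta}b_N$. An edge is giant with probability $O(N^{-2+3\alpha\eta})$. We first show that w.h.p. there is a graph $S$ with the following properties.

- **(a)** Lemma 3.2 applies to every $U$, with a constant $w<1/2$ and $\|Q\|\le CN^\eta$.
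- **(b)** Every component of $S$ has at most $N^{2\eta}$ edges, at most one of which is giant.

*The case $\alpha<2$.* Condition (1.1) holds with $q=\alpha$ and $\delta=\beta^\alpha\sup_tt^\alpha\mathbb P(|\xi|>t)$. For small $\beta$, take $S$ and $Q$ as in the proof of Theorem 1.4. Proposition 2.3 gives the bounds on $\|Q\|$ and on the number of edges.

To handle the giant edges, consider self-avoiding paths with $m+2$ edges, $m\ge0$, whose first and last edges are giant. Give such a path the weight $\prod_e2^{-s\ell(e)}$, with the product over its $m$ middle edges. By (2.2), the expected total weight is at most
$$C\sum_{m\ge0}N^{m+3}N^{-4+12\eta}(\delta_1/N)^m=O(N^{-1+12\eta}).$$
If one component contains two giant edges, the diameter bound yields such a path of weight at least $N^{-2\eta}$. By Markov's inequality this has probability $O(N^{-1+14\eta})=o(1)$.

*The case $\alpha\in(2,4)$.* Let $m_\alpha=\lfloor\alpha/(\alpha-2)\rfloor$, so that $m_\alpha>2/(\alpha-2)$. Choose $\gamma\in(1/\alpha,1/2)$ with $m_\alpha(\alpha\gamma-1)>1$, and let $S=\{e:|\xi_e|>N^\gamma\}$.

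The expected number of trees in $S$ with $m_\alpha$ edges is $O(N^{1-m_\alpha(\alpha\gamma-1)})=o(1)$. So w.h.p. all components have at most $m_\alpha$ vertices, and we may take $Q=m_\alpha\mathrm{Id}$. The expected number of paths as above, with all middle edges in $S$, is at most
$$C\sum_{m\ge0}N^{m+3}N^{-4+24\eta}(CN^{-\alpha\gamma})^m=o(1).$$
This proves (b).

For (a) we use [BvH, Corollary 3.12]. It concerns a symmetric $N\times N$ matrix $W$ with independent, symmetrically distributed entries, such that $|W_{xy}|\le v_*$ and $\max_x\sum_y\mathbb EW_{xy}^2\le v^2$. It states that for $\epsilon\in(0,1/2]$ and $t\ge0$,
$$\mathbb P\big(\|W\|\ge2(1+\epsilon)v+t\big)\le Ne^{-t^2/(C_\epsilon v_*^2)}.$$
Here $v=\beta\sqrt{\mathbb E\xi^2}$ and $v_*=\beta N^{\gamma-1/2}$. Since $2m_\alpha v<1/2$ for $\beta<\beta_0$, property (a) follows.

*Conclusion in both cases.* The Glauber Dirichlet form of a measure $\nu$ is
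$$\mathcal E_\nu(f)=\sum_x\nu\big[\mathrm{Var}(f\mid\sigma_{-x})\big].$$
Each summand, and also $\mathrm{Var}_\nu(f)$, is an infimum of quantities $\nu[(f-f')^2]$. So multiplying $\nu$ by a density whose logarithm has oscillation $K$ increases the inverse gap by a factor of at most $e^K$. This is the Holley–Stroock argument [HS].

A product measure over sites has gap one. By (b), the sum of $|J_e|$ over the edges of one component of $S$ that lie in $U$ is at most $\max_{e\subset U}|J_e|+N^{-\eta}b_N$. By tensorization over components, every $\nu_{U,h'}$ therefore has inverse gap at most
$$T_U=\exp\Big(2\beta\max_{e\subset U}|J_e|+2\beta N^{-\eta}b_N\Big).$$
Hence
$$\mathbb E\,\mathrm{Var}(f\mid g)\le T_U\sum_x\mathbb E\,\mathrm{Var}(f\mid g,\sigma_{-x})\le T_U\,\mathcal E_{\mu_{U,h}}(f),$$
and (3.3) gives the bound on the gap. Applied to linear $f$, (3.3) gives $\mathrm{Cov}(\mu_{U,h})\preceq Q/(1-2w)$. ∎

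## 4. Sharp asymptotics for the Glauber dynamics

Fix $k\ge1$ and $\beta\in(0,\beta_0)$. In this section $o(\cdot)$ and $O(\cdot)$ are understood in probability over the disorder.

### 4.1. The environment of the largest bonds

By exchangeability, $e_1,\dots,e_k$ are vertex-disjoint w.h.p. Let $P$ be the set of their endpoints. Let $J^\circ$ be $J$ with these $k$ couplings set to zero, let $\pi^\circ$ be the corresponding Gibbs measure, and put
$$m_x(\sigma)=\beta\sum_yJ^\circ_{xy}\sigma_y.$$

**Lemma 4.1.** *We have*
$$\max_{\tau\in\{\pm1\}^P}\big|\pi^\circ(\sigma_P=\tau)-4^{-k}\big|=o(1),\qquad\max_{x\in P}\pi^\circ\big[e^{4|m_x|}\big]=O(1).$$

*Proof.* We first prove both statements for $\pi$ itself, with its own local fields and with $P=\{1,\dots,2k\}$.

Let $R=N^{-1}\sigma\cdot\sigma'$ be the overlap of two independent samples from $\pi$. The spins have mean zero, so Theorem 1.3 gives
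$$\pi^{\otimes2}[R^2]=N^{-2}\,\mathrm{tr}\big(\mathrm{Cov}(\pi)^2\big)\le N^{-1}\|\mathrm{Cov}(\pi)\|=o(1).$$
For every $n\ge1$,
$$N^{-n}\sum_{x_1,\dots,x_n}\pi[\sigma_{x_1}\cdots\sigma_{x_n}]^2=\pi^{\otimes2}[R^n]\le\pi^{\otimes2}[|R|].$$
By bounded convergence and exchangeability, $\mathbb E\big(\pi[\sigma_1\cdots\sigma_n]^2\big)\to0$. So any fixed set of spins is asymptotically uniform.

Next let $m=\beta\sum_yJ_{1y}\sigma_y$, and let $\pi'$ be the Gibbs measure with vertex $1$ deleted. Then
$$\pi\big[e^{4|m|}\big]=\frac{\pi'[e^{4|m|}\cosh m]}{\pi'[\cosh m]}\le2\pi'[\cosh5m].$$
The average of the right side over the signs of $(J_{1y})_y$ is at most $2\exp(\frac{25}2\beta^2\sum_yJ_{1y}^2)$. The sum $\sum_yJ_{1y}^2$ is tight, by the stable limit theorem if $\alpha<2$ and by the law of large numbers if $\alpha>2$. Thus $\pi[e^{4|m|}]=O(1)$.

Now let $\mathbf f$ be a deterministic $k$-tuple of disjoint edges. Their couplings are $o(1)$. Deleting them changes the density by a factor $1+o(1)$ and the fields by $o(1)$. So the lemma holds with $\mathbf f$ in place of $(e_1,\dots,e_k)$.

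Let $\mathsf{Bad}(\mathbf f)$ be the event that, for this tuple, the first maximum exceeds $\epsilon$ or the second exceeds $K$. This event is independent of the couplings on $\mathbf f$. A union bound over tuples gives, for each $x>0$,
$$\mathbb P\big(\mathsf{Bad}(e_1,\dots,e_k),\ J_{(k)}>xb_N\big)\le\big(N^2\,\mathbb P(|J_{12}|>xb_N)\big)^k\,\mathbb P(\mathsf{Bad}(\mathbf f))\le C_x\,\mathbb P(\mathsf{Bad}(\mathbf f)).$$
Let $N\to\infty$, then $K\to\infty$, and finally $x\to0$. ∎

Let $\mu$, $\zeta$ and $e_k=uv$ be as in Theorem 1.2, and put $j=\beta J_{(k)}$. Replacing $\sigma_v$ by $-\sigma_v$ if necessary, we may assume that $J_{uv}>0$.

For $\tau\in\{\pm1\}^2$, let $\Omega_\tau$ be the set of configurations that agree with $\zeta$ and have $(\sigma_u,\sigma_v)=\tau$. Let
$$\mu_\tau=\mu(\cdot\mid\Omega_\tau)=\pi^\circ(\cdot\mid\Omega_\tau).$$
Thus $\mu_+=\mu_{++}$ and $\mu_-=\mu_{--}$. Since $\mu(\Omega_\tau)\propto e^{j\tau_u\tau_v}\pi^\circ(\Omega_\tau)$, Lemma 4.1 gives
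$$\mu(\Omega_\tau)=\begin{cases}\frac12+o(1),&\tau_u=\tau_v,\\[2pt](\frac12+o(1))e^{-2j},&\tau_u\ne\tau_v,\end{cases}\qquad\qquad\mu_\tau\big[e^{4|m_u|}+e^{4|m_v|}\big]=O(1).\tag{4.1}$$

By Theorem 1.3 with $U=[N]\setminus P$, each $\mu_\tau$ has inverse gap at most
$$T=C\exp\big(2\beta J_{(k+1)}+2\beta N^{-\eta}b_N\big).$$
The ratio $(J_{(k)}-J_{(k+1)})/b_N$ converges in law to an almost surely positive variable. So w.h.p.
$$Te^{-2j}\le e^{-\sqrt{b_N}}.\tag{4.2}$$

### 4.2. The bottom of the spectrum

Let $\mathcal L$ be the Glauber generator of $\mu$, and let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\mathcal L$. Write $\sigma^x$ for $\sigma$ with the spin at $x$ flipped. The Dirichlet form is a sum over unordered pairs:
$$\mathcal E(f)=\sum_{\{\sigma,\sigma^x\}}\frac{\mu(\sigma)\mu(\sigma^x)}{\mu(\sigma)+\mu(\sigma^x)}\big(f(\sigma)-f(\sigma^x)\big)^2.\tag{4.3}$$
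Norms are in $L^2(\mu)$ unless indicated otherwise.

**Lemma 4.2.** *We have $\lambda_2^{-1}=O(T)$.*

*Proof.* By the Courant–Fischer principle, it suffices to show that $\|f\|^2\le O(T)\,\mathcal E(f)$ whenever $\mu_+[f]=\mu_-[f]=0$. The Poincaré inequalities in the four sectors give
$$\sum_\tau\mu(\Omega_\tau)\mathrm{Var}_{\mu_\tau}(f)\le T\mathcal E(f).\tag{4.4}$$
It remains to bound $\mu(\Omega_\tau)\mu_\tau[f]^2$ when $\tau_u\ne\tau_v$.

Let $\tau'$ be obtained from $\tau$ by flipping $u$, so that $\mu_{\tau'}[f]=0$. For $\sigma\in\Omega_\tau$ set
$$\omega(\sigma)=\min\{\mu_\tau(\sigma),\mu_{\tau'}(\sigma^u)\}\ge\pi^\circ(\sigma)e^{-2|m_u(\sigma)|}.$$
By Cauchy–Schwarz, the total mass $\bar\omega$ of $\omega$ is at least $\pi^\circ(\Omega_\tau)^2/\pi^\circ[e^{2|m_u|}]$. Lemma 4.1 then gives $\bar\omega^{-1}=O(1)$.

Write
$$\mu_\tau[f]=\big(\mu_\tau[f]-f(\sigma)\big)+\big(f(\sigma)-f(\sigma^u)\big)+f(\sigma^u).$$
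Squaring and summing against $\omega$, we get
$$\frac{\bar\omega}3\,\mu_\tau[f]^2\le\mathrm{Var}_{\mu_\tau}(f)+\sum_{\sigma\in\Omega_\tau}\omega(\sigma)\big(f(\sigma)-f(\sigma^u)\big)^2+\mathrm{Var}_{\mu_{\tau'}}(f).$$
By (4.1), $\mu(\Omega_\tau)\le\mu(\Omega_{\tau'})$ w.h.p. Hence $\mu(\Omega_\tau)\omega(\sigma)\le\min\{\mu(\sigma),\mu(\sigma^u)\}$, which is at most twice the weight in (4.3). Multiplying the last display by $\mu(\Omega_\tau)$ and using (4.4) gives
$$\mu(\Omega_\tau)\mu_\tau[f]^2\le3\bar\omega^{-1}(T+2)\,\mathcal E(f).\qquad∎$$

**Proposition 4.3.** *We have $\lambda_1=(2+o(1))e^{-2j}$. A corresponding normalized eigenfunction $\varphi$ satisfies $\|\varphi-F\|=o(1)$, where $F=(\sigma_u+\sigma_v)/2$.*

*Proof.* The function $F$ changes only when $u$ or $v$ flips, and it then changes by one. Each such pair of configurations has exactly one member $\sigma$ with $\sigma_u\ne\sigma_v$. So (4.1) and (4.3) give
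$$\mathcal E(F)=\sum_{x\in\{u,v\}}\mu\Big[\frac{\mathbf 1\{\sigma_u\ne\sigma_v\}}{1+e^{-2j+2\sigma_xm_x}}\Big]=(2+o(1))e^{-2j}.$$

Next,
$$2\mathcal LF=\big(\tanh(j\sigma_v+m_u)-\sigma_v\big)+\big(\tanh(j\sigma_u+m_v)-\sigma_u\big).$$
Since $0\le1-\tanh z\le2e^{-2z}$, we have $|\mathcal LF|\le e^{-2j}(e^{2|m_u|}+e^{2|m_v|})$. By (4.1), $\|\mathcal LF\|=O(e^{-2j})$.

Write $F=\mu[F]+c\varphi+F^\perp$, with $F^\perp$ orthogonal to $1$ and $\varphi$. Choose the sign of $\varphi$ so that $c\ge0$. By Lemma 4.2 and (4.2),
$$\|F^\perp\|\le\frac{\|\mathcal LF\|}{\lambda_2}=o(1),\qquad\mathcal E(F^\perp)\le\|F^\perp\|\,\|\mathcal LF\|=o(e^{-2j}).$$
By (4.1), $\mu[F]=o(1)$ and $\|F\|=1-o(1)$. So $c=1-o(1)$, and $\|\varphi-F\|=o(1)$. Finally, $\mathcal E(F)=c^2\lambda_1+\mathcal E(F^\perp)$ gives the value of $\lambda_1$. ∎

### 4.3. The mixing time and the limiting chain

*Proof of Theorems 1.1 and 1.2.* The gap is given by Proposition 4.3. Let $p_t(\sigma,\cdot)$ be the density with respect to $\mu$ of $X(t)$, started from $\sigma$. The spectral expansion gives
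$$\big\|p_t(\sigma,\cdot)-1-e^{-\lambda_1t}\varphi(\sigma)\varphi\big\|\le e^{-\lambda_2t}\mu(\sigma)^{-1/2}.\tag{4.5}$$

Let $t_0=e^{2j}/N$. Then $\lambda_1t_0=o(1)$. By Lemma 4.2 and (4.2), $\lambda_2t_0$ exceeds every fixed power of $N$ w.h.p. Also $\log(1/\mu(\sigma))\le N+\beta N^2J_{(1)}$, which is polynomial in $N$ w.h.p. So the right side of (4.5) is $o(1)$, uniformly in $\sigma$ and $t\ge t_0$.

We next bound $\varphi$ pointwise. Integrate $p_{t_0}(\sigma,\cdot)\ge0$ over each of the two wells. By (4.5) and $\|\varphi-F\|=o(1)$,
$$0\le\tfrac12\pm\big(\tfrac12+o(1)\big)\varphi(\sigma)+o(1),$$
uniformly in $\sigma$. Hence $\|\varphi\|_\infty\le1+o(1)$. On the other hand $\|\varphi\|_\infty\ge\|\varphi\|=1$.

For fixed $t>0$, (4.1) and (4.5) now show that, uniformly in $\sigma$, the law of $X(te^{2j})$ is within $o(1)$ in total variation of
$$\frac{1+e^{-2t}\varphi(\sigma)}2\,\mu_++\frac{1-e^{-2t}\varphi(\sigma)}2\,\mu_-.\tag{4.6}$$
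The worst-case distance to $\mu$ at time $te^{2j}$ is therefore $\frac12e^{-2t}+o(1)$. This distance is nonincreasing in time, so the asymptotics of $t_{\mathsf{mix}}(\varepsilon)$ follow. This proves item (1), and with it Theorem 1.1.

For item (2), let $Y(0)$ have mean $\varphi(X(0))$, truncated to $[-1,1]$. Then (4.6) is the claim for $n=1$. Moreover $\mu_\pm[|\varphi\mp1|]=o(1)$. So if the chain is started from $\mu_\pm$, its law at time $te^{2j}$ is within $o(1)$ of
$$\frac{1+e^{-2t}}2\,\mu_\pm+\frac{1-e^{-2t}}2\,\mu_\mp,$$
for all starting points outside a set of $\mu_\pm$-measure $o(1)$. These coefficients are the transition probabilities of $Y$. The Markov property and induction on $n$ complete the proof. ∎

## Appendix A. Proof of Lemma 2.4

For each $U\subset[N]$, fix a $1/4$-net of the unit sphere of $\mathbb R^U$ with at most $9^{|U|}$ points. Together these nets have at most $10^N$ points. The norm of the principal submatrix on $U$ is at most twice the maximum of $|x^{\mathsf T}Gx|$ over its net. Call a pair $(i,i')$ *light* for $x$ if $|x_ix_{i'}|\le\sqrt D/N$, and *heavy* otherwise.

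*Light pairs.* Their contribution to $x^{\mathsf T}Gx$ is a sum of independent centered terms, each bounded by $2\sqrt D/N$, with total variance at most $2D/N$. By Bernstein's inequality, it exceeds $6\sqrt D$ in absolute value with probability at most $2e^{-3N}$. A union bound handles all the nets.

*Edge counts.* For nonempty $Y,Y'\subset[N]$, let $n(Y,Y')$ be the number of pairs $\{i,i'\}$ with $i\in Y$, $i'\in Y'$ and $G_{ii'}\ne0$. Put $m=\max(|Y|,|Y'|)$ and $\bar n=D|Y||Y'|/N$. We claim that with probability $1-O(1/N)$, for all $Y$ and $Y'$,
$$n(Y,Y')\le t:=C\big(\bar n+m\log(2D)\big).\tag{A.1}$$

For given $Y,Y'$, the Chernoff bound shows that (A.1) fails with probability at most $(e\bar n/t)^t$. Let $z=\max(1,N/(Dm))$. Since $\bar n\le Dm^2/N$, we have $t/(e\bar n)\ge ez$ for large $C$. Also
$$\log(eN/m)\le\log D+\log(ez)\le2\log(2D)\log(ez).$$
So for large $C$ the failure probability is at most $(eN/m)^{-4m}$. There are at most $(eN/m)^{2m}$ pairs $(Y,Y')$ with a given $m$, and $\sum_{m\le N}(eN/m)^{-2m}=O(1/N)$. This proves the claim.

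*Heavy pairs.* Let $x$ be a unit vector supported on a set $U$ whose submatrix has at most $D$ nonzero entries in each row. Pairs with $|x_{i'}|\le|x_i|/\sqrt D$, or the reverse, contribute at most
$$2\sum_iD\,\frac{x_i^2}{\sqrt D}=2\sqrt D.$$

For the other pairs, let $Y_r=\{i:2^{-r-1}<|x_i|\le2^{-r}\}$ and $w_r=4^{-r}|Y_r|$, so that $\sum_rw_r\le4$. Each remaining heavy pair lies in some $Y_r\times Y_{r'}$ with
$$2^{|r-r'|}\le2\sqrt D\qquad\text{and}\qquad2^{r+r'}\le N/\sqrt D.$$
By (A.1), the contribution of such a product set is at most
$$2\cdot2^{-r-r'}\,n(Y_r,Y_{r'})\le C\sqrt D\,w_rw_{r'}+C\sqrt D\,(w_r+w_{r'})\log(2D).$$
Each $r$ has $O(\log(2D))$ admissible partners $r'$. Summing gives the bound $C\sqrt D\log^2(2D)$. ∎
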